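# Asymptotic enumeration of large partial Hadamard matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the $p\times n$ matrices with entries $\pm1$ and pairwise orthogonal rows, where $n$ is divisible by four. These partial Hadamard matrices are the sign samples whose sample correlation matrix equals the identity. We give an explicit asymptotic formula for their number under the condition $n\ge C(p\log n)^{3/2}$. The earlier formulas known to us require $n$ to be at least of order $p^3$. We determine the exact order of the relative error, and it follows that the exponent $3/2$ cannot be lowered for our formula. In the almost linear range $n\ge Cp\log^3n$ we find the number up to a factor $e^{o(p^2)}$. As applications, we count binary orthogonal arrays of strength two and show that choosing the rows one at a time produces an asymptotically uniform partial Hadamard matrix.

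*AMS 2020 subject classifications:* 05B20, 05A16, 60B20, 60C05

*Keywords:* partial Hadamard matrix, sample correlation matrix, local limit theorem, asymptotic enumeration, orthogonal array.

## 1 Introduction

Sign matrices with orthogonal rows are basic objects in design theory, coding and experimental design. They also occur in the theory of sample correlation matrices. If $X$ is a $p\times n$ matrix of independent random signs, its non-centered sample correlation matrix is $\hat R=XX^\top/n$. One has $\log\det\hat R\le0$, with equality exactly when the rows of $X$ are orthogonal. The typical fluctuations of $\log\det\hat R$ are well understood for general data; see Jiang (2019), Parolya, Heiny and Kurowicka (2021) and Li, Liu, Xie and Zhou (2026). We study the atom at its largest value.

Let $H(p,n)$ be the number of such partial Hadamard matrices. De Launey and Levin (2010) found its asymptotics for $n\ge p^{12+\varepsilon}$ by viewing the columns as steps of a random walk in dimension $\binom p2$. Canfield, in unpublished work, lowered the exponent to $4$. Davis (2026) treated $n\ge Cp^3$ and showed that a correction appears at this scale. To our knowledge, the problem has remained open below the cubic range. Kuperberg, Lovett and Peled (2017) gave a general Fourier method for counting designs, which also needs more columns than constraints. Ferber, Jain and Zhao (2022) obtained upper bounds by anti-concentration. Existence is known in a much wider range through algebraic constructions (de Launey and Gordon, 2001).

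We prove an asymptotic formula down to $n$ of order $(p\log n)^{3/2}$. This includes a range in which there are far fewer columns than orthogonality constraints. We also obtain the logarithmic asymptotics, including the constant in the term of order $p^2$, down to $n$ of order $p\log^3 n$.

Our expansion resembles the device that Parolya, Heiny and Kurowicka (2021) use for $\log\det\hat R$. They isolate the sum of the logarithms of the diagonal entries and expand it. The linear term is a trace and is kept with the determinant, the next term concentrates, and the remainder is removed by truncation. We add one row at a time and treat the sum $\sum_j\log\cos y_j$ in the resulting Fourier integral in a similar way. The sum of fourth powers of a matrix square root, which enters their asymptotic mean, governs our error term.

A second ingredient is needed, because rare matrices with unusually many extensions could dominate the count. We bound the number of extensions by an inequality of Regev and Stephens-Davidowitz (2017) for Gaussian sums over lattices. This step is related in spirit to the anti-concentration theorem of Rao and Yehudayoff (2022). The dilation argument in Section 4.2 goes back to Halász (1977).

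Section 2 states the main results and Section 3 gives two applications. The proofs are in Section 4, and Section 5 contains three auxiliary lemmas.

## 2 Counting law of partial Hadamard matrices

*Throughout, $p\ge2$, $n$ is divisible by four, and $C,c$ are positive absolute constants that may change from line to line.* Put $b_0=f_0=1$ and, for $k\ge1$,
$$
b_k=2^{2k-1}(2\pi n)^{-k/2},\qquad f_k=b_k\,e^{-k/2}\Big(1-\frac kn\Big)^{-(n-k)/2}.
$$
Define
$$
A(p,n)=2^{pn}\prod_{k<p}b_k=2^{pn+(p-1)^2}(2\pi n)^{-p(p-1)/4},\qquad F(p,n)=2^{pn}\prod_{k<p}f_k .
$$
The quantity $A(p,n)$ is the approximation of de Launey and Levin.

**Theorem 2.1 (Asymptotic formula).** *There are $C,c>0$ such that*
$$
H(p,n)\ge F(p,n)\,e^{cp^3/n^2}\qquad\text{if } n\ge Cp^{3/2},\tag{2.1}
$$
$$
H(p,n)\le F(p,n)\,e^{Cp^3/n^2}\qquad\text{if } n\ge C(p\log n)^{3/2}.\tag{2.2}
$$
*In particular, under the second condition,*
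$$
H(p,n)=A(p,n)\exp\Big(-\frac{p(p-1)(2p-1)}{24n}-\frac{p^4}{48n^2}-\frac{p^5}{120n^3}+O\Big(\frac{p^3}{n^2}\Big)\Big).\tag{2.3}
$$

The second result is less precise but covers a much wider range.

**Theorem 2.2 (Logarithmic law in the almost linear range).** *If $n\ge Cp\log^3n$, then*
$$
\log H(p,n)=\log A(p,n)+O\Big(\frac{p^3\log^2n}{n}\Big).\tag{2.4}
$$

The error in (2.4) is $O(p^2/\log n)$. Both theorems are proved in Section 4.

**Remark 1.** We relate these statements to earlier results and discuss their sharpness.

(1) Formula (2.3) contains $H(p,n)\sim A(p,n)$ for $n/p^3\to\infty$, and it gives the correction $e^{-p^3/(12n)}$ in the cubic range. Further factors appear at $n\asymp p^2$ and $n\asymp p^{5/3}$.

(2) By (2.1), the ratio $H/F$ stays bounded away from one when $Cp^{3/2}\le n=O(p^{3/2})$. So the condition for $H\sim F$ is optimal up to the factor $\log^{3/2}n$.

(3) The range of Theorem 2.2 is optimal up to a factor $\log^2n$ for an error $o(p^2)$. Indeed, if $n$ is a power of two and $p\le n\le\frac15p\log_2p$, then $H(p,n)\ge1$ by Sylvester's construction, while $\log A(p,n)\le-cp^2\log p$ for large $p$.

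The proof of Theorem 2.1 rests on the following expansion. Let $X$ have $k$ orthogonal rows, and let $P=X^\top X/n$ be the projection onto its row space. If $X$ is regular in the sense of Section 4 and $k^3/n^2$ is small, then
$$
\log\frac{\#\{x\in\{\pm1\}^n:Xx=0\}}{2^n}=\log f_k+\frac{1+O(k^3/n^2+k/n)}{12}\sum_{i\ne j}P_{ij}^4 .\tag{2.5}
$$
The term $\log f_k$ is the contribution of the diagonal of $P$, which is the same for all $X$. As a check, the exact formula $H(3,n)=2^nn!/((n/4)!)^4$ gives $\log(H/F)=3/(4n^2)+O(n^{-3})$. Summing (2.5) over $k=1,2$ gives the same value.

## 3 Applications

### 3.1 Exact uncorrelatedness and orthogonal arrays

For independent random signs,
$$
\mathbb P(\log\det\hat R=0)=\mathbb P(\hat R=I)=2^{-pn}H(p,n),
$$
so Theorem 2.1 is a local limit theorem for the whole sample correlation matrix at the identity.

Changing the signs of columns makes the first row of a partial Hadamard matrix constant. For $p\ge3$, the remaining rows form an orthogonal array of strength two with $n$ runs and $p-1$ binary factors. Hence the number of these labelled arrays is $2^{-n}H(p,n)$, and both theorems apply to it.

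### 3.2 Sampling row by row

Choose each row uniformly among the sign vectors orthogonal to all earlier rows, and declare failure if there is none.

**Corollary 3.1.** *If $n\ge Cp\log^3n$, this procedure produces $p$ rows with probability at least $1-e^{-cn/\log n}$. If $n\ge C(p\log n)^{3/2}$, its outcome is within total variation distance $Cp^3/n^2$ of the uniform distribution on partial Hadamard matrices.*

We make no claim about the running time of a single step.

## Conclusions

We have counted partial Hadamard matrices up to a factor $1+o(1)$ for $n\ge C(p\log n)^{3/2}$, and up to a factor $e^{o(p^2)}$ for $n\ge Cp\log^3n$. An asymptotic formula between these two ranges remains open. By (2.1), it must contain corrections to $F(p,n)$. Our results say nothing about the square case.

## 4 Proofs of the main results

*Write $L=\log n$. We assume $n\ge C_0pL^3$ with $C_0$ large. Each hypothesis in Sections 2 and 3 implies this if its constant is large enough. In particular, $n$ is large.*

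All matrices $X$ below are sign matrices with $n$ columns and rows $x_1,\dots,x_k$, where $k\le p$. Let $\mathcal H_k$ be the set of those with orthogonal rows, and let $\varepsilon$ be uniform on $\{\pm1\}^n$. We write $|\cdot|$ for the Euclidean norm and $\|u\|=\operatorname{dist}(u,\pi\mathbb Z)$ for real $u$. Set
$$
\psi(u)=|\cos u|\ \text{ if }\|u\|\le1,\qquad \psi(u)=e^{-\|u\|^2/2}\ \text{ otherwise}.
$$
Then $|\cos u|\le\psi(u)\le e^{-\|u\|^2/2}$ and $\psi^2\ge1/12$. For $\theta\in\mathbb R^k$ write $y=X^\top\theta$, and define
$$
Q(\theta)=\sum_j\|y_j\|^2,\qquad \rho(X)=\mathbb P(X\varepsilon=0),\qquad J(X)=\frac1{(2\pi)^k}\int_{[-\pi,\pi]^k}\prod_j\psi(y_j)\,d\theta .
$$
For the empty matrix, $\rho=J=1$. Fourier inversion gives, for $v\in\mathbb R^n$,
$$
\mathbb E\big[e^{\langle v,\varepsilon\rangle};X\varepsilon=0\big]=\frac1{(2\pi)^k}\int_{[-\pi,\pi]^k}\prod_j(\cosh v_j\cos y_j+i\sinh v_j\sin y_j)\,d\theta .\tag{4.1}
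$$
The $j$th factor has squared modulus at most $e^{v_j^2}\psi(y_j)^2(1+12v_j^2)$. Therefore, for every $X$,
$$
\mathbb E\big[e^{\langle v,\varepsilon\rangle};X\varepsilon=0\big]\le e^{7|v|^2}J(X).\tag{4.2}
$$

Let $\Lambda_k=\{\theta\in\frac\pi2\mathbb Z^k:\sum_a\theta_a\in\pi\mathbb Z\}$. This lattice has covolume $2(\pi/2)^k$, and its nonzero vectors have length at least $\pi/\sqrt2>2$. For $\theta\in\Lambda_k$ all $y_j$ lie in $\pi\mathbb Z$, so $Q$ is $\Lambda_k$-periodic. Put $\eta=1/(200L)$ and $s=\lceil500pL\rceil$. We call $X$ *regular* if

- **(R1)** $|Xv|^2\le\eta n|v|^2$ for all $v\in\mathbb R^n$ with at most $s$ nonzero entries, and
- **(R2)** $Q(\theta)\ge\frac n{10}\min\{1,\operatorname{dist}(\theta,\Lambda_k)^2\}$ for all $\theta\in\mathbb R^k$.

Deleting a row preserves regularity; for (R2), set the corresponding coordinate of $\theta$ to zero. The empty matrix is regular.

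A *chain* is a sequence of functions $\kappa_a(x_1,\dots,x_a)\ge0$, $a\le k$, such that
$$
\mathbb E\big[\kappa_a(x_1,\dots,x_{a-1},\varepsilon)\,e^{\langle v,\varepsilon\rangle}\big]\le2e^{7|v|^2}\tag{4.3}
$$
for all $v$ and all $x_1,\dots,x_{a-1}$. Its measure $\mu$ gives the matrix $X$ the mass $2^{-kn}\prod_a\kappa_a$.

The theorems follow from four propositions, which are proved in Sections 4.2–4.5.

**Proposition 4.1.** *For every chain, $\mu(X\text{ is not regular})\le e^{-cn/L}$.*

For $X\in\mathcal H_k$ with $k\ge1$, put $\alpha=k/n$, $P=X^\top X/n$ and $\Delta(X)=\sum_{i\neq j}P_{ij}^4$. The matrix $P$ is a projection with $P_{jj}=\alpha$, and $|y|^2=n|\theta|^2$.

**Proposition 4.2.** *Let $X\in\mathcal H_k$ be regular, $k\ge1$. Then*
$$
J(X)\le2\rho(X),\qquad \rho(X)\ge\tfrac14b_ke^{-6k^2/n},\qquad \mathbb E\big[\langle v,\varepsilon\rangle^2\mid X\varepsilon=0\big]\le(1+C\alpha)|v|^2 .
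$$

**Proposition 4.3.** *Let $X\in\mathcal H_k$ be regular, $k\ge1$, and let $\zeta=k\alpha^2+\alpha$ be at most a small absolute constant. Then $\alpha^2/2\le\Delta(X)\le\zeta$ and*
$$
\log\rho(X)=\log f_k+\big(\tfrac1{12}+O(\zeta)\big)\Delta(X).
$$

**Proposition 4.4.** *To every $X$ with fewer than $p$ rows one can assign a set $\mathcal G(X)\subset\{\pm1\}^n$ with $\mathbb P(\varepsilon\notin\mathcal G(X))\le n^{-10p}$ such that the following holds. Call $X$ generic if $x_a\in\mathcal G(x_1,\dots,x_{a-1})$ for every $a\le k$. Then every generic $X$ satisfies*
$$
J(X)\le\bar J_k:=b_k\exp(CkpL^2/n).
$$

### 4.1 Proofs of Theorems 2.1 and 2.2 and Corollary 3.1

**Lower bounds.** Let $X_{<a}$ consist of the first $a-1$ rows. Define
$$
\kappa_a=\frac{\mathbf 1\{X_{<a}\in\mathcal H_{a-1}\text{ is regular},\ X_{<a}x_a=0\}}{\rho(X_{<a})},
$$
with $\kappa_a=0$ when the indicator vanishes. By (4.2) and Proposition 4.2 this is a chain. Its measure is the law of the procedure of Section 3.2, killed when it has to extend a matrix that is not regular.

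By Proposition 4.1, each step loses mass at most $e^{-cn/L}$. Let $\rho_a$ be the minimum of $\rho$ over the regular members of $\mathcal H_a$. Every matrix with $k$ rows has mass at most $\prod_{a<k}(2^n\rho_a)^{-1}$. Hence
$$
H(k,n)\ge(1-pe^{-cn/L})\,2^{kn}\prod_{a<k}\rho_a .\tag{4.4}
$$
Proposition 4.2 now gives, for all $k\le p$,
$$
H(k,n)\ge A(k,n)\exp\big(-C(p+p^3/n)\big).\tag{4.5}
$$
If $n\ge Cp^{3/2}$, Proposition 4.3 gives $\rho_a\ge f_a\exp(a^2/(30n^2))$. Inserting this in (4.4) proves (2.1).

**A first upper bound.** Go through the rows of $X\in\mathcal H_k$ in order. Mark $x_a$ if $x_a\notin\mathcal G(X')$, where $X'$ consists of the unmarked rows before it.

Fix a set $\Gamma$ of indices. Let $X'_a$ consist of the rows before $x_a$ whose indices are not in $\Gamma$, and let $k_a$ be their number. Define
$$
\kappa_a=\begin{cases}n^{5p}\,\mathbf 1\{x_a\notin\mathcal G(X'_a)\},&a\in\Gamma,\\[2pt] \bar J_{k_a}^{-1}\,\mathbf 1\{X'_a\text{ is generic},\ X'_ax_a=0\},&a\notin\Gamma.\end{cases}
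$$
These functions satisfy (4.3), even without the factor $2$. For $a\in\Gamma$ this follows from the Cauchy–Schwarz inequality. For $a\notin\Gamma$ it follows from (4.2) and Proposition 4.4. So their measure $\mu_\Gamma$ has total mass at most one.

If $X\in\mathcal H_k$ has marked set $\Gamma$, then $\prod_a\kappa_a=n^{5p|\Gamma|}/\prod_{a<k-|\Gamma|}\bar J_a$. Since $\bar J_a\ge n^{-p}$, every set $\mathcal E\subset\mathcal H_k$ satisfies
$$
|\mathcal E|\le2^{kn}\prod_{a<k}\bar J_a\sum_\Gamma n^{-4p|\Gamma|}\mu_\Gamma(\mathcal E)\le2A(k,n)\,e^{Cp^3L^2/n}\max_\Gamma\mu_\Gamma(\mathcal E).\tag{4.6}
$$
Take $\mathcal E=\mathcal H_p$ and combine this with (4.5). This proves (2.4) when $n\le p^2$, because then $p\le p^3/n$.

**The sharp upper bound.** Assume $n\ge C(pL)^{3/2}$. Let $q_k$ be the proportion of members of $\mathcal H_k$ that are not regular. By (4.5), (4.6) and Proposition 4.1,
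$$
q_k\le\exp\big(C(p+p^3L^2/n)-cn/L\big)\le n^{-20},\qquad k\le p .\tag{4.7}
$$

Let $\mathbb E_k$ denote the average over $\mathcal H_k$. We claim that
$$
\mathbb E_k[\Delta(X);X\text{ regular}]\le C\alpha^2 .\tag{4.8}
$$
Expanding the fourth powers gives
$$
n^4\big(\Delta(X)+n\alpha^4\big)=n^4\sum_{i,j}P_{ij}^4=\sum_{a,b,c,d}\Big(\sum_jx_{aj}x_{bj}x_{cj}x_{dj}\Big)^2 .
$$
At most $3k^2$ quadruples split into two pairs of equal indices, and each contributes $n^2$. The other quadruples with a repeated index contribute zero, by orthogonality.

For distinct indices, condition on all rows except $x_d$. These rows form a regular matrix if $X$ is regular, and $x_d$ is uniform among the sign vectors orthogonal to them. By Proposition 4.2, the quadruple contributes at most $(1+C\alpha)n$ in expectation on this event. The left side of (4.8) is therefore at most $3\alpha^2+Cn\alpha^5+q_kn\alpha^4$. Since $n\alpha^5=k\alpha^4\le\alpha^2$, the claim follows.

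The first $k$ rows of a regular matrix are regular. Proposition 4.3 and (4.8) thus give
$$
(1-q_{k+1})H(k+1,n)\le2^nH(k,n)\,\mathbb E_k[\rho(X);X\text{ regular}]\le2^nH(k,n)f_k(1+C\alpha^2).
$$
Multiplying over $1\le k<p$ proves (2.2). Formula (2.3) follows by summing
$$
\log(f_k/b_k)=-n\Big(\frac{\alpha^2}4+\frac{\alpha^3}{12}+\frac{\alpha^4}{24}+O(\alpha^5)\Big)\tag{4.9}
$$
over $k$. When $n>p^2$, the condition of (2.2) holds and (2.3) implies (2.4). This completes the proofs of both theorems.

**The corollary.** The killed procedure loses mass at most $pe^{-cn/L}$, which gives the first assertion. Under the second hypothesis, $\rho_a\ge f_a$. So the killed procedure gives each matrix mass at most $1/F(p,n)\le e^{Cp^3/n^2}/H(p,n)$. This gives the bound in total variation. ∎

### 4.2 Proof of Proposition 4.1

**Condition (R1).** Let $|v|=1$ and let $g$ be standard normal. Since $e^{t^2/56}=\mathbb Ee^{gt/\sqrt{28}}$, condition (4.3) gives
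$$
\mathbb E\big[\kappa_a\,e^{\langle v,\varepsilon\rangle^2/56}\big]\le2\,\mathbb Ee^{g^2/4}\le3 .
$$
Integrating out the rows from the last to the first, we obtain
$$
\mu(|Xv|^2\ge\eta n/4)\le3^ke^{-\eta n/224}.
$$
For each support of size $s$, take a $1/2$-net of the unit sphere with at most $5^s$ points. If (R1) fails, some net point satisfies $|Xv|^2\ge\eta n/4$. This event has measure at most $(5n)^s3^ke^{-\eta n/224}\le e^{-cn/L}$.

**Condition (R2).** Fix $\theta$ and put $T_a=\sum_j\cos(2\sum_{b\le a}\theta_bx_{bj})$. The addition formula gives
$$
T_a=\cos(2\theta_a)T_{a-1}-\sin(2\theta_a)\langle w_a,x_a\rangle,
$$
where $w_a\in[-1,1]^n$ depends only on the earlier rows. Thus
$$
D(\theta):=\sum_j\cos2y_j-n\prod_a\cos2\theta_a=\sum_a\gamma_a\langle w_a,x_a\rangle,\qquad\gamma_a=-\sin2\theta_a\prod_{b>a}\cos2\theta_b .
$$
The sum $\sum_a\gamma_a^2$ telescopes and is at most one. By (4.3), $\int e^{\lambda D(\theta)}d\mu\le2^ke^{7\lambda^2n}$, so
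$$
\mu(D(\theta)\ge n/10)\le2^ke^{-n/2800}.
$$
The function $D$ is $\pi$-periodic in each coordinate. Take a union bound over a grid of mesh $n^{-2}$ in $[0,\pi]^k$. Outside a set of measure $e^{-cn}$, we get $D(\theta)\le n/10+1$ for all $\theta$. We show that this implies (R2).

Suppose first that $\operatorname{dist}(\theta,\Lambda_k)\ge1/2$. Write $\theta=\theta^0+\theta'$ with $\theta^0\in\frac\pi2\mathbb Z^k$ and $|\theta'_a|\le\pi/4$. If $\theta^0\notin\Lambda_k$, then $\prod_a\cos2\theta_a\le0$. Otherwise this product is at most $e^{-2|\theta'|^2}\le e^{-1/2}$. In both cases $\sum_j\cos2y_j\le0.8n$, and hence
$$
Q(\theta)\ge\sum_j\sin^2y_j\ge n/10 .
$$

Now let $d=\operatorname{dist}(\theta,\Lambda_k)\in(0,1/2)$. By periodicity we may assume $|\theta|=d$. Choose an integer $m$ with $1/2\le md<1$. Then $\operatorname{dist}(m\theta,\Lambda_k)=md$, and so $Q(\theta)\ge Q(m\theta)/m^2\ge nd^2/10$. ∎

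### 4.3 Proof of Proposition 4.2

**Reduction to one cell.** The lattice $\Lambda_k$ is generated by the vectors $\pi e_a$ and $\frac\pi2(e_a\pm e_b)$. Translation by $\pi e_a$ shifts all $n$ coordinates of $y$ by $\pm\pi$. Translation by $\frac\pi2(e_a\pm e_b)$ shifts exactly $n/2$ of them by $\pm\pi$ and fixes the rest, by orthogonality. Both numbers are even. Therefore $\prod_j\cos y_j$ is $\Lambda_k$-periodic, and so is any product in which some cosines are replaced by sines.

Consequently $\rho(X)$ and $J(X)$ are integrals over the Voronoi cell of $\Lambda_k$ against $\bar d\theta=2^{k-1}\pi^{-k}d\theta$. The cell has measure one. It contains the set $K=\{\max_j|y_j|\le1\}$, because $|\theta|\le1$ on $K$. Put
$$
I(X)=\int_K\prod_j\cos y_j\;\bar d\theta .
$$

Condition (R1) implies $\alpha\le\eta$. If $y\sim N(0,P)$, then $\mathbb P(K^c)\le2ne^{-1/(2\alpha)}\le2n^{-99}$. We have $\log\cos u+u^2/2\ge-u^4$ on $[-1,1]$. Jensen's inequality, applied conditionally on $K$, gives
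$$
I(X)\ge b_k\,\mathbb E\big[e^{-\sum_jy_j^4};K\big]\ge\tfrac12b_ke^{-6k^2/n}\ge n^{-k}.\tag{4.10}
$$

**The integral outside $K$.** We show that
$$
\int_{\mathrm{cell}\setminus K}\prod_j\psi(y_j)\,\bar d\theta\le n^{-20}I(X).\tag{4.11}
$$
If more than $s$ coordinates satisfy $|y_j|>1$, then $n|\theta|^2>s$, and (R2) gives $Q(\theta)\ge s/10$. There the integrand is at most $n^{-25p}$, which is at most $n^{-24}I(X)$ by (4.10).

For the remaining part, let $\chi(u)=\cos u\cdot\mathbf 1\{|u|\le1\}$. For $B\subset\{1,\dots,n\}$ with $|B|\le s$, put
$$
Z_B=\int_{\mathbb R^k}\prod_{j\notin B}\chi(y_j)\,\bar d\theta,
$$
and let $\nu_B$ be the law of $y$ under the normalized integrand. Note that $Z_\emptyset=I(X)$.

By (R1), the principal submatrix $P_B$ has norm at most $\eta$. Hence $\sum_{j\notin B}y_j^2\ge(1-\eta)|y|^2$ on the row space. Since $-\log\chi(u)-u^2/2$ is convex, Lemma 5.1 applies to $\nu_B$.

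For $j\in B$, the inequality $\chi(u)\ge1-u^2$ gives $Z_{B\setminus\{j\}}/Z_B\ge1-2\alpha\ge1/2$. Therefore $Z_B\le2^{|B|}I(X)$.

Let $g$ be a standard normal vector in $\mathbb R^B$. Lemma 5.1 also gives
$$
\mathbb E_{\nu_B}e^{|y_B|^2/(8\eta)}=\mathbb E_g\mathbb E_{\nu_B}e^{\langle g,y_B\rangle/\sqrt{4\eta}}\le\det\Big(I-\frac{P_B}{2\eta}\Big)^{-1/2}\le2^{|B|/2}.
$$
So the region where $\{j:|y_j|>1\}=B$ contributes at most
$$
Z_B\,\nu_B\big(|y_B|^2\ge|B|\big)\le(3n^{-25})^{|B|}I(X).
$$
Summing over nonempty $B$ proves (4.11). It follows that
$$
\rho(X)=I(X)(1+O(n^{-20})),\qquad J(X)=I(X)(1+O(n^{-20})).\tag{4.12}
$$
Together with (4.10), this gives the first two assertions.

**The second moment.** For $i\ne j$, the Fourier integrand of $\mathbb E[\varepsilon_i\varepsilon_j;X\varepsilon=0]$ is $-\sin y_i\sin y_j\prod_{l\ne i,j}\cos y_l$. Its modulus is at most $12\prod_l\psi(y_l)$. By (4.11) and (4.12),
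$$
\mathbb E[\varepsilon_i\varepsilon_j\mid X\varepsilon=0]=-\mathbb E_{\nu_\emptyset}[\tan y_i\tan y_j]+O(n^{-20}).
$$
Multiply by $v_iv_j$, sum over $i\ne j$, and discard the term $-\mathbb E_{\nu_\emptyset}(\sum_jv_j\tan y_j)^2$. This gives
$$
\mathbb E[\langle v,\varepsilon\rangle^2\mid X\varepsilon=0]\le|v|^2\Big(1+\max_j\mathbb E_{\nu_\emptyset}\tan^2y_j+O(n^{-19})\Big).
$$
Finally, $\tan^2u\le3u^2$ on $[-1,1]$, and $\mathbb E_{\nu_\emptyset}y_j^2\le2\alpha$ by Lemma 5.1. ∎

### 4.4 Proof of Proposition 4.3

Write $\Delta=\Delta(X)$ and $S=\sum_{i,j}P_{ij}^4=n\alpha^4+\Delta$. We have $|P_{ij}|\le\alpha$ and $\sum_jP_{ij}^2=\alpha$, so $S\le k\alpha^2\le\zeta$. Since $\sum_{i\ne j}P_{ij}^2=k(1-\alpha)$, the Cauchy–Schwarz inequality gives $\Delta\ge\alpha^2(1-\alpha)^2\ge\alpha^2/2$. As $n\alpha^4\le\zeta\alpha$, it follows that
$$
n\alpha^5+\alpha S+S^2+n^{-3}=O(\zeta\Delta).\tag{4.13}
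$$

**Separating the diagonal.** We absorb a multiple of the trace $\sum_jy_j^2$ into the Gaussian weight. The multiple is chosen so that the quadratic Wick term below cancels to leading order. Put
$$
h(u)=\log\cos u+\frac{u^2}{2(1-\alpha)},\qquad\Phi=\sum_jh(y_j).
$$
From now on $y\sim N(0,(1-\alpha)P)$, so that $\mathbb P(K^c)\le2n^{-99}$ and
$$
I(X)=b_k(1-\alpha)^{k/2}\,\mathbb E[e^\Phi;K].\tag{4.14}
$$
On $[-1,1]$ we have $h(u)=h_*(u)+O(u^{10})$, where
$$
h_*(u)=\frac{\alpha u^2}{2(1-\alpha)}-\frac{u^4}{12}-\frac{u^6}{45}-\frac{17u^8}{2520}.
$$
Expand $h_*$ in Wick powers with respect to the variance $\sigma^2=\alpha(1-\alpha)$. On $K$ this gives
$$
\Phi=m+G+R,\qquad G=G_2+G_4+G_6+G_8,\qquad G_r=c_r\sum_j{:}y_j^r{:}\,.
$$
The remainder satisfies $\|R\mathbf 1_K\|_q\le C_qn\alpha^5$ for each $q$. The coefficients are
$$
c_2=\frac\alpha{2(1-\alpha)}-\frac{\sigma^2}2+O(\alpha^2)=O(\alpha^2),\qquad c_4=-\frac1{12}+O(\alpha),\qquad c_6,c_8=O(1),
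$$
and the constant term is
$$
m=n\Big(\frac{\alpha^2}2-\frac{\sigma^4}4-\frac{\sigma^6}3-\frac{17\sigma^8}{24}\Big)=n\Big(\frac{\alpha^2}4+\frac{\alpha^3}6+\frac{\alpha^4}{24}+O(\alpha^5)\Big).\tag{4.15}
$$

**Moments of $G$.** By Lemma 5.2 the $G_r$ are orthogonal, and
$$
\mathbb EG_4^2=\frac S6+O(\alpha S),\qquad\mathbb E(G-G_4)^2\le C(k\alpha^4+\alpha^2S)\le C\zeta\alpha^2 .
$$
Hence $\mathbb EG^2=S/6+O(\zeta\Delta)$ and $\|G\|_q\le C_q\sqrt S$.

The Hadamard square $P\circ P$ has nonnegative entries and row sums $\alpha$, so its norm is at most $\alpha$. Lemma 5.2 gives
$$
|\mathbb EG_4^3|\le C\operatorname{tr}\big[(P\circ P)^3\big]\le C\alpha S .
$$
Also $\|G-G_4\|_3\le C\alpha$. Hölder's inequality then yields $\mathbb EG^3=O(\alpha S)$.

**An exponential moment.** Let $\ell(t)=\log\mathbb E[e^{t\Phi}\mid K]$ for $0\le t\le2$. The corresponding tilted law has density proportional to
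$$
\mathbf 1_K\exp\Big(-\frac{1-t\alpha}{2(1-\alpha)}|y|^2+t\sum_j\big(\log\cos y_j+y_j^2/2\big)\Big)
$$
on the row space, so Lemma 5.1 applies to it. Since $|h'(u)|\le C(\alpha|u|+|u|^3)$ on $[-1,1]$, we obtain
$$
\ell''(t)=\operatorname{Var}_t\Phi\le Cn\alpha^3\le C .
$$
Moreover $\ell(0)=0$ and $\ell'(0)=m+O(1)$. Thus $U=\Phi-m$ satisfies $\mathbb E[e^{2U};K]\le C$.

**Conclusion.** We use
$$
\Big|e^U-1-U-\frac{U^2}2-\frac{U^3}6\Big|\le U^4(1+e^U).
$$
By the Cauchy–Schwarz inequality, the right side has expectation $O(S^2+n\alpha^5)$ on $K$. Replacing $U$ by $G$ in the cubic polynomial costs $O(n\alpha^5)$. Removing the restriction to $K$ afterwards costs $O(n^{-40})$. By (4.13),
$$
\log\mathbb E[e^\Phi;K]=m+\frac S{12}+O(\zeta\Delta).
$$
Insert this and (4.15) into (4.14), and expand $\frac k2\log(1-\alpha)$. The result is
$$
\log\frac{I(X)}{b_k}=-n\Big(\frac{\alpha^2}4+\frac{\alpha^3}{12}+\frac{\alpha^4}{24}\Big)+\frac\Delta{12}+O(\zeta\Delta).
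$$
The proposition follows from (4.9), (4.12) and (4.13). ∎

### 4.5 Proof of Proposition 4.4

Put $\beta=\lceil2L\rceil$ and $M=\lfloor n/\beta\rfloor$. Fix $\beta$ disjoint sets of columns, each of size $M$, and call them blocks. Let $\omega(u)=\min\{\|u\|^2,1/2\}$ and $\tau_*=\min\{\tau,1/3\}$.

Define $\mathcal G(X)$ as the set of sign vectors $x$ such that, with $y=X^\top\theta$,
$$
\sum_{j\in E}\omega(y_j+\tau x_j)\ge M\tau_*^2-15pL\tag{4.16}
$$
for every block $E$, every $\theta$ and every $\tau\in[1/6,\pi/4]$.

**Most rows belong to $\mathcal G(X)$.** Fix $E$, $\theta$ and $\tau$, and let $r_\pm=\omega(y_j\pm\tau)^{1/2}$. The function $\omega^{1/2}$ is even and subadditive, so $2\tau_*\le r_++r_-\le\sqrt2$. Using $\cosh t\le e^{t^2/2}$, we get
$$
\mathbb Ee^{-\omega(y_j+\tau\varepsilon_j)}\le\exp\Big(-\frac{r_+^2+r_-^2}2+\frac{(r_+^2-r_-^2)^2}8\Big)\le\exp\Big(-\frac{(r_++r_-)^2}4\Big)\le e^{-\tau_*^2}.
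$$
Hence, for $x=\varepsilon$, the sum in (4.16) is below $M\tau_*^2-t$ with probability at most $e^{-t}$.

By periodicity it suffices to consider $\theta\in[0,\pi]^k$. Rounding $(\theta,\tau)$ to a grid of mesh $n^{-2}$ changes each side of (4.16) by at most one. There are at most $n^{4p}$ choices of a block and a grid point. A union bound with $t=15pL-2$ gives $\mathbb P(\varepsilon\notin\mathcal G(X))\le n^{-10p}$.

**Reduction to a lattice sum.** Let $\vartheta(u)=\sum_{l\in\mathbb Z}e^{-\beta(u-\pi l)^2/2}$. Considering $\|u\|\le1$ and $\|u\|>1$ separately, one sees that
$$
e^{-\beta\|u\|^2/2}\le\vartheta(u)\le(1+n^{-2})\,e^{-\beta\omega(u)/2}.\tag{4.17}
$$
Let $X$ be generic with $k\ge1$ rows. For a block $E$ and $1\le a\le k$, put
$$
W_a=\frac1{(2\pi)^a}\int_{[-\pi,\pi]^a}\prod_{j\in E}\vartheta\Big(\sum_{b\le a}\theta_bx_{bj}\Big)d\theta .
$$
By Hölder's inequality, $J(X)$ is at most the geometric mean of $W_k$ over the $\beta$ blocks. It therefore suffices to prove, for each block,
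$$
W_1\le\frac{2e^{CpL^2/n}}{\sqrt{2\pi n}},\qquad\frac{W_a}{W_{a-1}}\le\frac{4e^{CpL^2/n}}{\sqrt{2\pi n}}\quad(a\ge2).\tag{4.18}
$$
The first bound follows directly from (4.17) and $\beta M\ge n-\beta$.

For $a\ge2$, define
$$
g(\tau)=\frac1{(2\pi)^{a-1}W_{a-1}}\int_{[-\pi,\pi]^{a-1}}\prod_{j\in E}\vartheta\Big(\sum_{b<a}\theta_bx_{bj}+\tau x_{aj}\Big)d\theta .
$$
This function is positive and even, with $g(0)=1$. It has period $\pi/2$, since $\frac\pi2x_{aj}\equiv\frac\pi2x_{1j}\pmod\pi$ and the shift can be absorbed in $\theta_1$. Hence
$$
\frac{W_a}{W_{a-1}}=\frac2\pi\int_{-\pi/4}^{\pi/4}g(\tau)\,d\tau .\tag{4.19}
$$
The Fourier coefficients of $\vartheta$ are proportional to $e^{-w^2/(2\beta)}$, $w\in2\mathbb Z$. So $g$ is proportional to
$$
\sum_{w\in\mathcal L}e^{-|w|^2/(2\beta)}e^{i\tau\langle x_a,w\rangle},\qquad\mathcal L=\{w\in(2\mathbb Z)^E:\langle x_b,w\rangle=0\text{ for all }b<a\},
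$$
where the inner products are taken over $E$. Lemma 5.3 gives
$$
g(\tau)^4\le g(2\tau).\tag{4.20}
$$

**Decay of $g$.** Integrating only over $\max_b|\theta_b|\le n^{-2}$ shows that $W_{a-1}\ge n^{-3p}$. By (4.16) and (4.17), for $\tau\in[1/6,\pi/4]$,
$$
g(\tau)\le\exp\big(-n\tau_*^2/2+CpL^2\big)\le\exp\big(-(1-\delta)n\tau_*^2/2\big),\qquad\delta=CpL^2/n\le\tfrac12 .
$$
If $0<\tau<1/6$, choose $l$ with $2^l\tau\in[1/6,1/3)$. Then (4.20) gives
$$
g(\tau)\le g(2^l\tau)^{4^{-l}}\le\exp\big(-(1-\delta)n\tau^2/2\big).
$$
The integral in (4.19) is thus at most $\sqrt{2\pi/((1-\delta)n)}+2e^{-n/36}$. This proves (4.18) and the proposition. ∎

## 5 Auxiliary results

The first inequality of the next lemma is due to Brascamp and Lieb (1976).

**Lemma 5.1.** *Let $V\subset\mathbb R^n$ be a subspace with orthogonal projection $P$. Let $\nu$ be an even probability measure on $V$ with density proportional to $e^{-|y|^2/4-\varphi(y)}$, where $\varphi:V\to(-\infty,\infty]$ is convex. Then, for smooth $f$ and $w\in\mathbb R^n$,*
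$$
\operatorname{Var}_\nu f\le2\,\mathbb E_\nu|\nabla f|^2,\qquad\mathbb E_\nu e^{\langle w,y\rangle}\le e^{w^\top Pw}.
$$
*In particular, $\mathbb E_\nu y_j^2\le2P_{jj}$ and $\mathbb E_\nu|y_j|^q\le C_qP_{jj}^{q/2}$.*

The variance inequality does not require evenness. Applied to the exponential tilts of $\nu$, it bounds the second derivative of $t\mapsto\log\mathbb E_\nu e^{t\langle w,y\rangle}$ by $2w^\top Pw$. This gives the second inequality.

The following facts are Wick's theorem and Gaussian hypercontractivity; see Janson (1997, Chapters 3 and 5).

**Lemma 5.2.** *Let $y\sim N(0,\Sigma)$, and let ${:}y_j^r{:}$ be the monic Hermite polynomial of degree $r$ in $y_j$ for the variance $\Sigma_{jj}$. Then*
$$
\mathbb E\big[{:}y_i^r{:}\;{:}y_j^{r'}{:}\big]=\mathbf 1\{r=r'\}\,r!\,\Sigma_{ij}^r,\qquad\mathbb E\big[{:}y_i^4{:}\;{:}y_j^4{:}\;{:}y_l^4{:}\big]=1728\,\Sigma_{ij}^2\Sigma_{jl}^2\Sigma_{li}^2 .
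$$
*Every polynomial $G$ of degree at most $8$ in $y$ satisfies $\|G\|_q\le(q-1)^4\|G\|_2$ for $q\ge2$.*

The last lemma is a special case, in Fourier form, of the inequality of Regev and Stephens-Davidowitz (2017). We reproduce their short argument.

**Lemma 5.3.** *Let $\mathcal L$ be a lattice in a Euclidean space, let $x$ be a vector and $\beta>0$. Put $\Theta(\tau)=\sum_{w\in\mathcal L}e^{-|w|^2/(2\beta)}e^{i\tau\langle x,w\rangle}$. Then $\Theta(\tau)^4\le\Theta(2\tau)\Theta(0)^3$.*

*Proof.* For a coset $D$ of $2\mathcal L$ in $\mathcal L$, put $a_D(\tau)=\sum_{w\in D}e^{-|w|^2/(4\beta)}e^{i\tau\langle x,w\rangle}$. This is real because $D=-D$. The map $(w,w')\mapsto(w+w',w-w')$ is a bijection from $\mathcal L^2$ onto the pairs lying in a common coset. By the parallelogram law,
$$
\Theta(\tau)^2=\sum_Da_D(\tau)a_D(0),\qquad\Theta(2\tau)\Theta(0)=\sum_Da_D(\tau)^2,\qquad\Theta(0)^2=\sum_Da_D(0)^2 .
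$$
The claim follows from the Cauchy–Schwarz inequality. ∎
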